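\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ESS}{\mathrm{ESS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The sample size of the cross-entropy method in high dimension:\\ exact criterion and optimal growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
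\maketitle

\begin{abstract}
We determine how many samples per iteration the Gaussian cross-entropy (CE) method needs in order to produce an efficient importance sampling density as the dimension $d$ grows, the sought probability staying bounded away from $0$. Beh, Shadmi and Simatos proved that $d^\kappa$ samples suffice for some implicit $\kappa$, provided the quantiles are computed from a separate sample. Under the same assumptions, and also for the usual one-sample algorithm, we prove that the first $t$ densities are efficient if and only if the effective sample size of each iteration is at least of order $d^2$. The best exponent lies between $2$ and $\max(2,1/\lambda)$, with $\lambda$ the smallest eigenvalue of the previous target covariance matrices, and both bounds are attained. We give a formula for it under a continuity condition, and a closed form for a large class of events of fixed effective dimension. A polynomial violation of the criterion is never repaired by later iterations. Finally, truncating the weights brings the threshold down to $d^2$ for every event and every iteration, and no choice of weights does better.
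\end{abstract}

\noindent\textit{MSC2020:} Primary 65C05; secondary 60B20, 62F12.\\
\textit{Keywords:} importance sampling, cross-entropy, effective sample size, high dimension, phase transition.

\section{Introduction}

Let $f$ be the standard Gaussian density on $\R^d$ and let $p_f(A)$ be the mass it gives to a set $A$. Importance sampling (IS) with auxiliary density $g$ estimates this mass by
\begin{equation}\label{eq:IS}
\hat p_f(A)=\frac1{n_p}\sum_{i=1}^{n_p}\frac{f(Y_i)}{g(Y_i)}\,\xi_A(Y_i),\qquad Y_i\text{ i.i.d.}\sim g,
\end{equation}
where $\xi_A$ is the indicator function of $A$. The cross-entropy (CE) method~\cite{RK} is a standard way of choosing $g$. It builds Gaussian densities $\hat g_0=f,\hat g_1,\hat g_2,\dots$, each fitted to a weighted sample of size $n$ drawn from the previous one.

The main theorem of Beh, Shadmi and Simatos~\cite[Theorem 2.2]{BSS} states that this learning phase has polynomial cost. If $p_f(A)$ stays away from $0$, then for each $t$ there is a constant $\kappa_t$ such that, when $n\gg d^{\kappa_t}$, the estimator~\eqref{eq:IS} with $g=\hat g_t$ is consistent however slowly $n_p\to\infty$. The theorem leaves three questions open. First, the constant $\kappa_t$ is implicit; its authors expect that any value above $8\max(1,1/\lambda-1)$ works under further regularity assumptions, where $\lambda$ is the smallest eigenvalue of the target covariance matrices. Second, there is no lower bound. Third, the algorithm analyzed draws a separate sample for its quantiles, and the case of the algorithm used in practice is posed as an open problem~\cite[Remark 2.3]{BSS}.

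We answer the three questions. For both versions of the algorithm, and with no added assumption, efficiency is equivalent to the effective sample sizes being at least of order $d^2$. Any exponent above $\max(2,1/\lambda)$ suffices, and this value is exact for half-spaces. The exponent $1/\lambda$ was first identified by Beh, Morio and Simatos~\cite{BMS} in a random matrix model of a single estimation step; their work is compared with ours in Section~\ref{sub:lit}.

Section~\ref{sec:main} states the results, places them in the literature and outlines the proofs. Section~\ref{sec:prelim} contains preliminary lemmas. The exact criterion is proved in Section~\ref{sec:ESS}, the explicit rates in Section~\ref{sec:rate}, and the results on the optimal exponent in Sections~\ref{sec:dicho} and~\ref{sec:formula}.

\section{Main results}\label{sec:main}

\subsection{Minimal notation}

We keep the setting of~\cite{BSS}. Sets, functions and sample sizes depend implicitly on $d$, iteration indices $s,t$ are fixed, and limits are taken as $d\to\infty$. We write $u\gg v$ for $u/v\to\infty$ and $\Rightarrow$ for convergence in distribution. A sequence $Z$ of $[0,\infty]$-valued random variables is \emph{tight} if $\lim_{K\to\infty}\limsup_d\P(Z>K)=0$.

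For a density $g$ and a set $B$, let $p_g(B)=\int_Bg$ and $g|_B=g\xi_B/p_g(B)$. The mean and covariance matrix of $f|_B$ are $\mu_B$ and $\Sigma_B$. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$. The norm $\nm{\cdot}$ is Euclidean for vectors and Frobenius for matrices, and $\lambda_1(M)\le\lambda_2(M)\le\cdots$ are the eigenvalues of a symmetric matrix $M$.

CE takes as input a level $\rho\in(0,1)$ and a measurable function $\varphi:\R^d\to\R$, of which $A$ is a superlevel set. Its \emph{deterministic version} starts from $g_0=f$ and sets
\[
g_{s+1}=N(\mu_{s+1},\Sigma_{s+1})=N(\mu_{A_s},\Sigma_{A_s}),\quad\text{where }A_s=\{\varphi>q_s\}\text{ and }p_{g_s}(A_s)=\rho .
\]
Its \emph{stochastic version} starts from $\hat g_0=f$, and its step $s$ is as follows.
\begin{enumerate}
\item Draw $Y_1,\dots,Y_n$ i.i.d.\ from $\hat g_s$.
\item In the \emph{one-sample} algorithm, let $\hat q_s$ be the $\lfloor(1-\rho)n\rfloor$-th smallest of the $\varphi(Y_i)$. In the \emph{two-sample} algorithm of~\cite{BSS}, compute $\hat q_s$ in the same way from an independent sample of size $m$. If the rank is $0$, let $\hat q_s=-\infty$. Set $\hat A_s=\{\varphi>\hat q_s\}$.
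\item Let $\hat\ell_s=f/\hat g_s$, and let $w_i\propto\hat\ell_s(Y_i)\xi_{\hat A_s}(Y_i)$ with $\sum_iw_i=1$. Set $\hat g_{s+1}=N(\hat\mu_{s+1},\hat\Sigma_{s+1})$, where
\[
\hat\mu_{s+1}=\sum_iw_iY_i,\qquad\hat\Sigma_{s+1}=\sum_iw_i(Y_i-\hat\mu_{s+1})(Y_i-\hat\mu_{s+1})^\top .
\]
\end{enumerate}
The \emph{effective sample size} of step $s$ is $\ESS_s=1/\sum_iw_i^2$. The algorithm aborts if no point falls in $\hat A_s$ or if $\hat\Sigma_{s+1}$ is singular. Undefined estimators and effective sample sizes are then set to $0$, and undefined divergences and errors to $\infty$.

\medskip
\noindent\textit{Standing assumptions.} As in~\cite[Theorem 2.2]{BSS}, we assume throughout that:
\begin{itemize}
\item $\inf_dp_f(A)>0$ and $\inf_d\rho>0$;
\item $\varphi$ has no atom, i.e., each set $\{\varphi=q\}$ is Lebesgue-negligible;
\item $n\to\infty$, and $m\to\infty$ in the two-sample algorithm.
\end{itemize}
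\emph{Every result below holds for both the one-sample and the two-sample algorithm.}

\begin{defn}
Following~\cite{BSS}, a possibly random density $g$ is \emph{efficient} (in high dimension, for $A$) if for every sequence $n_p\to\infty$, with $\ell=f/g$ and the $Y_i$ as in~\eqref{eq:IS},
\[
\E\Big(\frac{\max_i\ell(Y_i)}{\sum_i\ell(Y_i)}\,\Big|\,g\Big)\Rightarrow0\quad\text{and}\quad\E\Big(\Big|\frac{\hat p_f(A)}{p_f(A)}-1\Big|\,\Big|\,g\Big)\Rightarrow0 .
\]
We say that $\hat g_t$ \emph{tracks} $g_t$ if $\nm{\hat\mu_t-\mu_t}+\nm{\hat\Sigma_t-\Sigma_t}\Rightarrow0$, and that $\hat g_t$ \emph{breaks down} if $D(\hat g_t\|f)\Rightarrow\infty$.
\end{defn}

We show in Section~\ref{sec:prelim} that tracking implies efficiency, and that after a breakdown there is a sequence $n_p\to\infty$ for which $\hat p_f(A)\Rightarrow0$. The best constant in the theorem of~\cite{BSS} is, for $t\ge1$,
\[
\kappa^*_t=\inf\{\kappa>0:\ \hat g_t\text{ is efficient whenever }n\gg d^\kappa\}.
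\]

\subsection{Explicit growth rates for CE densities}

Let $\lambda^*_t=\liminf_d\min_{s<t}\lambda_1(\Sigma_s)$. This number is positive by Lemma~\ref{lem:det}.

\begin{thm}\label{thm:rate}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $n\gg d^\kappa$ with $\kappa\ge2$ and $\kappa>1/\lambda_t^*$, then for every $s\le t$, $\hat g_s$ tracks $g_s$ and is efficient.
\item[(b)] If $n\ll d^2$, then $\hat g_t$ breaks down.
\end{enumerate}
In particular, $2\le\kappa_t^*\le\max(2,1/\lambda^*_t)$.
\end{thm}

Both bounds on $\kappa_t^*$ are attained for every $t$; see the discussion after Theorem~\ref{thm:finite}. The upper bound is at least four times smaller than the exponent conjectured in~\cite[Section 2.2]{BSS}. Part (a) also gives $\lambda_1(\hat\Sigma_t)/\lambda_1(\Sigma_t)\Rightarrow1$, which is the estimate missing there, with no condition on the growth of $m$ or on the regularity of $\varphi$.

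\subsection{A necessary and sufficient condition}

\begin{thm}\label{thm:ESS}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] The densities $\hat g_1,\dots,\hat g_t$ are all efficient if and only if $d^2/\ESS_s$ is tight for every $s<t$.
\item[(b)] They track $g_1,\dots,g_t$ if and only if $d^2/\ESS_s\Rightarrow0$ for every $s<t$.
\end{enumerate}
\end{thm}

The criterion only involves weights that the algorithm computes anyway. For instance, $\ESS_0$ is the number of points in $\hat A_0$, so $\hat g_1$ is efficient if and only if $\liminf n/d^2>0$.

\subsection{The optimal exponent}

We now express the criterion in terms of the deterministic version of CE. Let $\ell_s=f/g_s$. For $|\eta|<\inf_d\rho$, let $A_s^\eta$ be a set $\{\varphi>q\}$ of $g_s$-mass $\rho+\eta$, with $A_s^\eta=\R^d$ if $\rho+\eta\ge1$. Define
\begin{equation}\label{eq:H}
H_s(\eta)=n\,\E_{g_s}\big[\min(1,d\ell_s/n)^2;\,A^\eta_s\big].
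\end{equation}
Call step $s$ \emph{good} if $H_s(\eta)\le d^{-\eta}$ for some $\eta>0$ and all large $d$. Call it \emph{bad} if $H_s(-\eta)\ge d^{\eta}$ for some $\eta>0$ and all large $d$.

\begin{thm}\label{thm:dicho}
Let $s\ge0$ and assume that the steps $0,\dots,s-1$ are good. Then $\hat g_0,\dots,\hat g_s$ track $g_0,\dots,g_s$ and are efficient. If in addition step $s$ is bad, then $\hat g_t$ breaks down for every $t>s$.
\end{thm}

This leads to a formula for the best exponent. Let
\[
N_s(\eta)=d^2\sup\Big\{\frac{p_f(S)^2}{p_{g_s}(S)}:\ S\subset A_s^\eta,\ p_f(S)\ge d^{-1-\eta}\Big\},\qquad\beta_s(\eta)=\limsup_d\frac{\log N_s(\eta)}{\log d}.
\]
The function $\beta_s$ is nondecreasing, and the choice $S=A_s^\eta$ gives $\beta_s\ge2$ by~\eqref{eq:contig} below.

\begin{thm}\label{thm:formula}
We have $\kappa_t^*\le\max_{s<t}\beta_s(0+)$. If $\beta_0,\dots,\beta_{t-1}$ are continuous at $0$, then
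\[
\kappa_t^*=\max_{s<t}\beta_s(0).
\]
\end{thm}

Thus the required sample size is $d^2$ times a chi-square type quantity in which the parts of $A_s$ of mass below $1/d$ are ignored.

The exponent has a closed form when the effective dimension is fixed. Let $\phi:\R^r\to\R$. A closed subset $\calC$ of the unit sphere is the \emph{set of escape directions} of $\phi$ if every nonempty set $B=\{\phi>q\}$, $q\in\R$, satisfies:
\begin{enumerate}
\item[(i)] if $x_j\in B$, $\nm{x_j}\to\infty$ and $x_j/\nm{x_j}\to v$, then $v\in\calC$;
\item[(ii)] for every $v$ in a dense subset of $\calC$, there is an open ball $O$ with $O+\R_+v\subset B$.
\end{enumerate}
Every concave $\phi$ has such a set, namely the unit vectors of the recession cone common to its closed superlevel sets~\cite[Theorems 8.2 and 8.7]{Rock}. So does a maximum of finitely many nonconstant affine functions $x\mapsto u_i^\top x+c_i$, with $\calC=\{v:\max_iu_i^\top v\ge0\}$.

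\begin{thm}\label{thm:finite}
Assume that $\varphi(x)=\phi(x(1),\dots,x(r))$, where $r$, $\phi$ and $\rho$ do not depend on $d$, and that $\phi$ has a set of escape directions $\calC$. Let $\bar\Sigma_s$ be the upper left $r\times r$ block of $\Sigma_s$, which does not depend on $d$. Then
\[
\kappa^*_t=\max\Big(2,\ \max_{s<t}\,\max_{v\in\calC}\,v^\top\bar\Sigma_s^{-1}v\Big).
\]
Moreover, let $n=d^{\kappa+o(1)}$. If $\kappa>\kappa^*_t$, then $\hat g_1,\dots,\hat g_t$ are all efficient. If $\kappa<\kappa^*_t$, then at least one of them is not; if in addition $\kappa\notin\{\kappa^*_1,\dots,\kappa^*_{t-1}\}$, then $\hat g_t$ breaks down.
\end{thm}

\noindent\textit{Discussion on the constants $\kappa_t^*$.} For $\varphi(x)=-|x(1)|$ we have $\calC=\emptyset$, so $\kappa_t^*=2$ for every $t$. For the half-space, $\varphi(x)=x(1)$, we have $\calC=\{1\}$ and
\[
\kappa_t^*=\max(2,1/\lambda_t^*)\quad\text{for every }t\ge1.
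\]
With $\rho=0.1$ this gives $\kappa_1^*=2$, $\kappa_2^*\approx5.9$, $\kappa_3^*\approx10.1$ and $\kappa_4^*\approx14.4$.

More generally, let $Z\sim N(0,1)$ and $\rho\le1/2$. In the half-space case $q_{s+1}\ge\E(Z\mid Z>q_s)$, so $q_s\uparrow\infty$ as $s\to\infty$, and $\bar\Sigma_{s+1}=\mathrm{Var}(Z\mid Z>q_s)\sim q_s^{-2}$. Hence $\kappa_t^*\sim2\log(1/p_f(A_{t-2}))$ as $t\to\infty$. The exponent therefore grows with the rarity of the level reached, and no single polynomial works for all $t$.

\medskip
\noindent\textit{Discussion on the borderline cases.} Theorem~\ref{thm:dicho} does not decide steps that are neither good nor bad, and the continuity assumption in Theorem~\ref{thm:formula} cannot be dropped (Remark~\ref{rk:ex}). Theorem~\ref{thm:ESS} remains exact in these cases.

\subsection{Truncated weights}

Exponents above $2$ are caused by the largest weights, and they can be removed.

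\begin{thm}\label{thm:trunc}
Assume that $n\gg d^2$ and let $1\ll\tau\ll n/d^2$, for instance $\tau=\sqrt n/d$. Run CE with the weights $w_i\propto\min(\hat\ell_s(Y_i),\tau)\,\xi_{\hat A_s}(Y_i)$, leaving~\eqref{eq:IS} unchanged. Then for every $t$, $\hat g_t$ tracks $g_t$ and is efficient.

Conversely, if $n\ll d^2$, then $\hat g_t$ breaks down for every $t\ge1$, whatever rule is used to choose the probability vectors $w$.
\end{thm}

\subsection{Literature overview}\label{sub:lit}

\subsubsection{The cross-entropy method}

A modified CE algorithm is shown to converge in fixed dimension in~\cite{HdM}. The high-dimensional analysis was started in~\cite{BSS}, from which we take the framework, Lemma~\ref{lem:det} and the sufficiency part of Lemma~\ref{lem:eff}. The rate $d^2$ appears in~\cite[Corollary 2.6 and Proposition 2.8]{BSS}, for unweighted samples from $f|_A$ and from its Gaussian approximation respectively.

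The closest later work is~\cite{BMS}. It studies one IS estimate of $\Sigma_A$, with $\mu_A$ and $p_f(A)$ known, $A$ of bounded effective dimension, and a deterministic auxiliary covariance matrix that is a finite-rank perturbation of $I$. If $\lambda<1$ is the smallest eigenvalue of that matrix, the operator-norm error vanishes for exponents above $1/\lambda$, and it diverges below $1/\lambda$ in several cases, including half-spaces. The consequences for CE are explored numerically there. Here we treat the algorithm itself, whose covariance matrices are random perturbations of $I$ of full rank, for arbitrary $\varphi$. Efficiency is governed by the Frobenius norm, which explains the additional threshold $d^2$.

\subsubsection{Sample size in importance sampling}

For a given auxiliary density, the size needed for the final sample is studied in~\cite{AB,CD}, and an exact consistency condition is given in~\cite{BFMS}. The effective sample size goes back to~\cite{KLW}. Truncation of weights is due to Ionides~\cite{Ion}, and transformed weights are used for adaptation in~\cite{KM,EEB}. Another safeguard, a lower bound on the covariance matrices, is proposed in~\cite{Lorek}, where the relevance of the unbounded directions of the event is also noted. What is new in Theorem~\ref{thm:trunc} is the sharp threshold in the dimension.

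\subsection{Proof overview}

A Gaussian density is efficient exactly when its divergence from $f$ is tight. Its first two moments form a vector in a Euclidean space of dimension of order $d^2$, and a CE step is a weighted mean of nearly orthogonal vectors of norm of order $d$ in this space. The error of the step is thus of order $d/\sqrt{\ESS_s}$. We prove this by the classical truncation and symmetrization arguments for triangular arrays, see~\cite{AG}. They apply to the one-sample algorithm because, given the empirical quantile, the points above it are i.i.d.

The main difficulty in the lower bounds is that $\hat g_t$ might recover from an inaccurate earlier step, after which little is known about the weights. We therefore prove two estimates that hold for \emph{every} Gaussian sampling density and \emph{all} weights at once. Proposition~\ref{prop:hull} shows that $o(d^2)$ points cannot be reweighted to approach the moments of $f$. Proposition~\ref{prop:persist} shows that reweighting cannot flatten a spectrum that is spread out.

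\section{Preliminary results}\label{sec:prelim}

\subsection{Further notation}

The letters $c,C$ denote positive constants that do not depend on $d$ and may change from line to line. We always take $d$ large enough, and whp means with probability tending to $1$. All statements also apply along a subsequence of dimensions. The operator norm is $\nm{\cdot}_\op$, and $\sigma_j(M)$ is the $j$-th largest eigenvalue of $M$.

We use the following standard facts, in which $Z$ is a standard Gaussian vector. See~\cite{BLM,Ver} for the first three and~\cite{vBE} for the last.
\begin{enumerate}
\item[(F1)] For $M$ symmetric and $x>0$, $\P\big(|Z^\top MZ-\tr M|>C(\nm M\sqrt x+\nm M_\op x)\big)\le2e^{-x}$.
\item[(F2)] An $L$-Lipschitz function of $Z$ exceeds its median by $x$ with probability at most $e^{-x^2/(2L^2)}$. An $r\times k$ standard Gaussian matrix with $k\le r$ has operator norm above $2\sqrt r+x$ with probability at most $2e^{-x^2/2}$.
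\item[(F3)] On a class of sets of VC dimension $V$, the expected uniform distance between a law and the empirical measure of $k$ i.i.d.\ samples from it is at most $C\sqrt{V/k}$.
\item[(F4)] For independent centered real $\zeta_i$ and $1\le p\le2$, $\E|\sum\zeta_i|^p\le2\sum\E|\zeta_i|^p$.
\end{enumerate}

Let $\calH$ be the Euclidean space of pairs made of a vector and a symmetric matrix, and let
\[
T(x)=\big(x,(xx^\top-I)/\sqrt2\big)\in\calH,\qquad\text{so that}\quad\nm{T(x)}^2=(\nm x^4+d)/2 .
\]
For $v\in\calH$, the variable $\ip vT$ has mean $0$ and variance $\nm v^2$ under $f$. Bessel's inequality therefore gives
\begin{equation}\label{eq:bessel}
(\E_fh)^2+\nm{\E_f(hT)}^2\le\E_fh^2,\qquad h\in L^2(f).
\end{equation}
For $g=N(\mu,\Sigma)$ let $\theta(g)=\E_gT=(\mu,(\Sigma+\mu\mu^\top-I)/\sqrt2)$. Let $\theta_B=\E_{f|_B}T$; then $\nm{\theta_B}\le p_f(B)^{-1/2}$ by~\eqref{eq:bessel}. The two versions of CE read $\theta(g_{s+1})=\theta_{A_s}$ and $\theta(\hat g_{s+1})=\hat\theta_{s+1}:=\sum_iw_iT(Y_i)$.

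Let $\calG_K$ be the set of Gaussian densities with $D(g\|f)\le K$. Recall that
\[
2D(g\|f)=\nm\mu^2+\sum_j\big(\lambda_j(\Sigma)-1-\log\lambda_j(\Sigma)\big).
\]
Hence a family of Gaussian densities lies in some $\calG_K$ if and only if $\nm\mu$, $\nm{\Sigma-I}$ and $1/\lambda_1(\Sigma)$ are bounded, or equivalently $\nm{\theta(g)}$ and $1/\lambda_1(\Sigma)$ are bounded. A random Gaussian density $\hat g$ is called \emph{stable} if $D(\hat g\|f)$ is tight.

\subsection{Gaussian likelihood ratios}

\begin{lemma}\label{lem:gauss}
Let $g=N(\mu,\Sigma)\in\calG_K$.
\begin{enumerate}
\item[(a)] If $\kappa>1$ and $\lambda_1(\Sigma)\ge\lambda>1/\kappa$, then $\E_f(f/g)^{1/(\kappa-1)}\le C(K,\lambda,\kappa)$.
\item[(b)] There are $\alpha\in(0,1]$, $c$ and $C$, depending only on $K$, such that $\E_f(f/g)^\alpha+\E_g(g/f)^\alpha\le C$ and, for every set $B$,
\begin{equation}\label{eq:contig}
p_f(B)\le Cp_g(B)^c,\qquad p_g(B)\le Cp_f(B)^c .
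\end{equation}
\item[(c)] If $\hat g$ tracks $g$, then $\hat g\in\calG_{K'}$ whp for some $K'$, and $\E_g(\hat g/g)^u\Rightarrow1$ for every $u\in\R$. In particular $\int|\hat g-g|\Rightarrow0$, and for every $\varepsilon>0$, $p_f(\{|\log(\hat g/g)|>\varepsilon\log d\})\le d^{-2}$ whp.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in an eigenbasis of $\Sigma$, with eigenvalues $\lambda_j$. If all the numbers $c_j=u+(1-u)\lambda_j$ are positive, Gaussian integration gives
\begin{equation}\label{eq:renyi}
\log\E_f(g/f)^u=\frac12\sum_j\Big((1-u)\log\lambda_j-\log c_j+u(u-1)\frac{\mu(j)^2}{c_j}\Big).
\end{equation}
The function $(1-u)\log\lambda-\log(u+(1-u)\lambda)$ and its derivative vanish at $\lambda=1$. So~\eqref{eq:renyi} is $O(\nm{\Sigma-I}^2+\nm\mu^2)$ as long as the $\lambda_j$ and $c_j$ stay in a compact subset of $(0,\infty)$.

For $u=-1/(\kappa-1)$ we have $c_j=(1-u)(\lambda_j-1/\kappa)$, which gives (a). The choices $u=-\alpha$ and $u=1+\alpha$ with $\alpha$ small give the moments in (b), and H\"older's inequality gives~\eqref{eq:contig}.

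In (c), the first claim follows from the description of $\calG_K$. The affine change of variables sending $g$ to $f$ sends $\hat g$ to a density that tracks $f$, so~\eqref{eq:renyi} gives $\E_g(\hat g/g)^u\Rightarrow1$. The case $u=2$ gives the $L_1$ convergence. By Markov's inequality, for any $u>0$ the set $\{|\log(\hat g/g)|>\varepsilon\log d\}$ has $g$-mass at most $4d^{-u\varepsilon}$ whp. Take $u$ large and apply~\eqref{eq:contig}.
\end{proof}

\begin{lemma}[\cite{BSS}]\label{lem:det}
For every $s$ there is $K$ such that $g_s\in\calG_K$ for all $d$, and $\inf_dp_f(A_s)>0$.
\end{lemma}

\begin{proof}
We argue by induction. If $g_s\in\calG_K$, then $p_f(A_s)\ge c$ by~\eqref{eq:contig}. The quadratic polynomial $\log(g_{s+1}/f)$ has the same mean under $g_{s+1}$ and under $f|_{A_s}$. Thus
\[
D(g_{s+1}\|f)=D(f|_{A_s}\|f)-D(f|_{A_s}\|g_{s+1})\le-\log p_f(A_s).\qedhere
\]
\end{proof}

\subsection{A characterization of efficiency}

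The next lemma is a sequential form of the classical dichotomy between equivalence and singularity of Gaussian measures.

\begin{lemma}\label{lem:eff}
A random Gaussian density $\hat g$ is efficient if and only if it is stable. If it breaks down, then $\hat p_f(A)\Rightarrow0$ for some sequence $n_p\to\infty$.
\end{lemma}

\begin{proof}
If $g\in\calG_K$ and $\ell=f/g$, then $\E_g\ell^{1+\alpha}\le C$ by Lemma~\ref{lem:gauss}(b). Using (F4), we get for every $B$
\[
\E\Big|\frac1{n_p}\sum_i\ell(Y_i)\xi_B(Y_i)-p_f(B)\Big|^{1+\alpha}+\E\Big(\frac{\max_i\ell(Y_i)}{n_p}\Big)^{1+\alpha}\le Cn_p^{-\alpha}.
\]
Taking $B=A$ and $B=\R^d$ shows that stability implies efficiency.

For the converse let $\aff(g)=\int\sqrt{fg}$. By~\eqref{eq:renyi},
\[
-\log\aff(g)=\sum_j\Big(\frac12\log\frac{1+\lambda_j}{2\sqrt{\lambda_j}}+\frac{\mu(j)^2}{4(1+\lambda_j)}\Big).
\]
All terms are nonnegative. A bound on this sum confines the $\lambda_j$ to a compact subset of $(0,\infty)$, and then bounds $\nm{\Sigma-I}$ and $\nm\mu$. Hence $\aff(g)\to0$ as $D(g\|f)\to\infty$, uniformly in $d$.

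If $\hat g$ is not stable, there are therefore positive $\varepsilon_d\to0$ such that the event $E=\{\aff(\hat g)\le\varepsilon_d\}$ satisfies $\limsup\P(E)>0$. If $\hat g$ breaks down, we can even ensure $\P(E)\to1$. Subadditivity of the square root gives $\E(\hat p_f(A)^{1/2}\mid\hat g)\le\sqrt{n_p}\,\aff(\hat g)$. With $n_p=\lceil1/\varepsilon_d\rceil$ we obtain $\hat p_f(A)\mathbf 1_E\Rightarrow0$, which proves the remaining claims.
\end{proof}

\subsection{Quantiles}

\begin{lemma}\label{lem:elite}
Assume that $\hat g_s$ is defined whp, and let $k$ be the number of $Y_i$ in $\hat A_s$. Then $p_{\hat g_s}(\hat A_s)-\rho\Rightarrow0$ and $k/n-\rho\Rightarrow0$. Given $(\hat g_s,\hat q_s,k)$, these $k$ points, listed by increasing index, are i.i.d.\ with law $\hat g_s|_{\hat A_s}$.
\end{lemma}

\begin{proof}
Condition on $\hat g_s$, and let $n'\in\{n,m\}$ be the size of the sample that defines $\hat q_s$. Since $\varphi$ has no atom, $1-p_{\hat g_s}(\hat A_s)$ is the order statistic of rank $j=\lfloor(1-\rho)n'\rfloor$ of $n'$ uniform variables. It has mean $j/(n'+1)$ and variance at most $1/n'$, which gives the first claim. The other claims follow at once for the two-sample algorithm.

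For the one-sample algorithm, $k=n-j$ almost surely, and we may assume $j\ge1$. Fix an index $i_0$ and a set $\calJ\not\ni i_0$ of $k$ indices. Consider the event that $\hat q_s=\varphi(Y_{i_0})$ and that the points in $\hat A_s$ are those indexed by $\calJ$. Given $Y_{i_0}$, it is a product event: it requires $\varphi(Y_i)>\varphi(Y_{i_0})$ for $i\in\calJ$, and the reverse inequality for the other $i\ne i_0$. Conditioning on it makes $(Y_i)_{i\in\calJ}$ i.i.d.\ with law $\hat g_s|_{\hat A_s}$.
\end{proof}

\begin{lemma}\label{lem:level}
Assume that $\sup_q|p_{\hat g_s}(\{\varphi>q\})-p_{g_s}(\{\varphi>q\})|\Rightarrow0$, as is the case if $\hat g_s$ tracks $g_s$. Then $A_s^{-\eta}\subset\hat A_s\subset A_s^\eta$ whp for every small $\eta>0$, and $\nm{\theta_{\hat A_s}-\theta_{A_s}}\Rightarrow0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:elite} gives $p_{g_s}(\hat A_s)-\rho\Rightarrow0$. Superlevel sets are nested, so the inclusions follow and $p_{g_s}(\hat A_s\triangle A_s)\Rightarrow0$. Then $p_f(\hat A_s\triangle A_s)\Rightarrow0$ by~\eqref{eq:contig}. We conclude by~\eqref{eq:bessel} with $h=\xi_{\hat A_s}-\xi_{A_s}$, since $\inf_dp_f(A_s)>0$.
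\end{proof}

\section{Proof of Theorem~\ref{thm:ESS}}\label{sec:ESS}

\subsection{One step of the algorithm}\label{sub:step}

Assume that $\hat g_s$ is stable, and condition on $g=\hat g_s$, $B=\hat A_s$ and $k$. By Lemma~\ref{lem:elite}, outside an event whose limiting probability is arbitrarily small for $K$ large, we are in the following setting:
\begin{equation}\label{eq:setting}
g\in\calG_K,\qquad p_g(B)\ge1/K,\qquad n/K\le k\le n,\qquad Y_1,\dots,Y_k\text{ i.i.d.}\sim g|_B .
\end{equation}
All estimates of this subsection are uniform over~\eqref{eq:setting} for fixed $K$, so they can be integrated.

By~\eqref{eq:contig}, $p_f(B)\ge c$. Let $W=(f/g)\,p_g(B)/p_f(B)$, so that $cf/g\le W\le Cf/g$ and $\E[(Wh)(Y_1)]=\E_{f|_B}h$ for every $h$. Lemma~\ref{lem:gauss}(b) and (F4) give
\[
\bar W:=\frac1k\sum_{i\le k}W(Y_i)\Rightarrow1,
\]
and we have $w_i=W(Y_i)/(k\bar W)$. On the set $G=\{d/2\le\nm x^2\le2d\}$ we have $d/3\le\nm T\le2d$. Define
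\[
\zeta_i=\frac1k(W\xi_GT)(Y_i),\qquad\zeta=\sum_i\zeta_i,\qquad Q=\sum_i\nm{\zeta_i}^2 .
\]
Since $p_f(G^c)\le2e^{-cd}$, the variable $k^{-1}\sum_i\big(W\xi_{G^c}(\nm T+d)\big)(Y_i)$ has vanishing mean. Hence
\begin{equation}\label{eq:reduce}
\nm{\bar W\hat\theta_{s+1}-\zeta}\Rightarrow0,\qquad\tfrac12\sqrt Q\le\bar W\frac d{\sqrt{\ESS_s}}\le3\sqrt Q+o_\P(1).
\end{equation}

\begin{lemma}\label{lem:twosided}
Fix $x>0$. In the setting~\eqref{eq:setting},
\begin{equation}\label{eq:L}
\P(Q>16x^2)\le24\,\P(\nm{\zeta-\theta_B}>x)+o(1).
\end{equation}
If $n\gg d$, then for every deterministic orthogonal projection $\Pi$ of $\calH$,
\begin{equation}\label{eq:U}
\P(\nm{\Pi(\zeta-\theta_B)}>2x)\le4\,\E\min\Big(1,x^{-2}\sum_i\nm{\Pi\zeta_i}^2\Big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Proof of~\eqref{eq:L}.} Let $(Y_i',\zeta_i')$ be an independent copy of $(Y_i,\zeta_i)$. Call $i$ exceptional if $|\ip{\zeta_i}{\zeta_i'}|>\frac12\nm{\zeta_i}\nm{\zeta_i'}$. This forces $|\ip v{T(Y_i')}|>d/6$, with $v=\zeta_i/\nm{\zeta_i}$. For a unit vector $v$, the set $\{|\ip vT|>d/6\}$ has $f$-mass at most $36/d^2$. So, by~\eqref{eq:contig}, given $(\zeta_j)_j$ each index is exceptional with probability $o(1)$. By Markov's inequality, the exceptional indices contribute at most $Q/3$ to $Q$ whp. For the other indices,
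\[
\nm{\zeta_i-\zeta_i'}^2\ge\nm{\zeta_i}^2-\nm{\zeta_i}\nm{\zeta_i'}+\nm{\zeta_i'}^2\ge\tfrac34\nm{\zeta_i}^2 .
\]
Thus $Q':=\sum_i\nm{\zeta_i-\zeta_i'}^2\ge Q/2$ whp.

Now $\zeta-\zeta'$ has the law of $\sum_i\epsilon_i(\zeta_i-\zeta_i')$, where the $\epsilon_i$ are independent uniform signs. With respect to the signs, the squared norm of this sum has mean $Q'$ and second moment at most $3Q'^2$. By the Paley--Zygmund inequality it is at least $Q'/2$ with probability at least $1/12$. Therefore
\[
\P(Q>16x^2)-o(1)\le\P(Q'>8x^2)\le12\,\P(\nm{\zeta-\zeta'}>2x)\le24\,\P(\nm{\zeta-\theta_B}>x).
\]

\textit{Proof of~\eqref{eq:U}.} Let $y_i=\nm{\Pi\zeta_i}^2/x^2$ and $h=k\,\E\min(1,y_1)$. We have $\frac12\min(1,y)\le1-e^{-y}\le\min(1,y)$ for $y\ge0$. By independence $\E e^{-\sum y_i}\le e^{-h/2}$, whence $\min(1,h)\le4\,\E\min(1,\sum y_i)$.

Let $\tilde\zeta_i=\Pi\zeta_i\mathbf 1_{y_i\le1}$. A union bound and Chebyshev's inequality give
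\[
\P(\nm{\Pi\zeta-k\E\tilde\zeta_1}>x)\le k\,\P(y_1>1)+k\,\E(y_1;y_1\le1)=h .
\]
Finally, $\Pi\theta_B-k\E\tilde\zeta_1=\Pi\,\E_f(T;E)/p_f(B)$ for some set $E\subset G^c\cup\{W>kx/(2d)\}$. As $k\gg d$, Lemma~\ref{lem:gauss}(b) gives $p_f(E)\to0$. This difference therefore vanishes by~\eqref{eq:bessel}.
\end{proof}

\begin{lemma}\label{lem:lmin}
In the setting~\eqref{eq:setting}, if $n\gg d$ then $\lambda_1(\hat\Sigma_{s+1})\ge c$ whp.
\end{lemma}

\begin{proof}
For $c_0>0$ small enough, the set $\{W<c_0\}$ has $g|_B$-mass at most $1/8$, by Lemma~\ref{lem:gauss}(b). So does every slab $\{x:|v^\top x-y|\le c_0\}$ with $\nm v=1$, because the one-dimensional marginals of $g$ have bounded densities. Slabs have VC dimension $O(d)$. By (F3), whp every slab contains at most $k/4$ of the points. Also whp, at most $k/4$ points have $W<c_0$, and $\bar W\le2$. On this event, for every unit vector $v$,
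\[
v^\top\hat\Sigma_{s+1}v=\sum_iw_i(v^\top Y_i-v^\top\hat\mu_{s+1})^2\ge\frac k2\cdot\frac{c_0}{2k}\cdot c_0^2 .\qedhere
\]
\end{proof}

\subsection{Induction}

Assume that $\hat g_s$ is stable. Then $\nm{\theta_{\hat A_s}}$ is tight. Since $\ESS_s\le n$, tightness of $d^2/\ESS_s$ forces $n\gg d$. Hence~\eqref{eq:reduce} and Lemma~\ref{lem:twosided}, with $\Pi$ the identity, show that
\begin{equation}\label{eq:equiv}
\nm{\hat\theta_{s+1}-\theta_{\hat A_s}}\text{ is tight (resp.\ }\Rightarrow0)\iff d^2/\ESS_s\text{ is tight (resp.\ }\Rightarrow0).
\end{equation}

The density $\hat g_{s+1}$ is stable if and only if $\nm{\hat\theta_{s+1}}$ and $1/\lambda_1(\hat\Sigma_{s+1})$ are tight. By~\eqref{eq:equiv} and Lemma~\ref{lem:lmin}, this holds if and only if $d^2/\ESS_s$ is tight. Since $\hat g_0=f$ is stable, part (a) follows by induction and Lemma~\ref{lem:eff}.

For (b), assume that $\hat g_s$ tracks $g_s$. By Lemma~\ref{lem:det}, $\hat g_{s+1}$ tracks $g_{s+1}$ if and only if $\nm{\hat\theta_{s+1}-\theta_{A_s}}\Rightarrow0$. By Lemma~\ref{lem:level} and~\eqref{eq:equiv}, this is equivalent to $d^2/\ESS_s\Rightarrow0$. \qed

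\medskip
For later use, we return to the full sample $Y_1,\dots,Y_n$ and record that
\begin{equation}\label{eq:ESSa}
\frac{d^2}{\ESS_s}=\frac1{\hat p_s^2}\sum_{i\le n}a_i^2\,\xi_{\hat A_s}(Y_i),\quad\text{with }a_i=\frac dn\hat\ell_s(Y_i)\text{ and }\hat p_s=\frac1n\sum_{i\le n}(\hat\ell_s\xi_{\hat A_s})(Y_i).
\end{equation}
If $\hat g_s$ is stable, then $\hat p_s$ and $1/\hat p_s$ are tight, because $\hat p_s=(k/n)\bar Wp_f(B)/p_g(B)$.

\section{Proof of Theorems~\ref{thm:rate} and~\ref{thm:trunc}}\label{sec:rate}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Let $\alpha=1/(\kappa-1)\le1$ and fix $\lambda\in(1/\kappa,\lambda_t^*)$. Assume that tracking holds up to some $s<t$. Then whp $\hat g_s$ lies in some $\calG_K$ and $\lambda_1(\hat\Sigma_s)\ge\lambda$. On this event, Lemma~\ref{lem:gauss}(a) gives
\[
\E\Big[\Big(\sum_ia_i^2\Big)^{(1+\alpha)/2}\,\Big|\,\hat g_s\Big]\le\E\Big[\sum_ia_i^{1+\alpha}\,\Big|\,\hat g_s\Big]=\Big(\frac{d^\kappa}n\Big)^\alpha\E_f\hat\ell_s^{\,\alpha}\le C\Big(\frac{d^\kappa}n\Big)^\alpha\to0 .
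\]
By~\eqref{eq:ESSa} and Theorem~\ref{thm:ESS}(b), $\hat g_{s+1}$ tracks $g_{s+1}$. Efficiency follows from Lemmas~\ref{lem:gauss}(c) and~\ref{lem:eff}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:trunc}]
Assume that $\hat g_s$ tracks $g_s$. Lemmas~\ref{lem:elite} and~\ref{lem:level} do not involve the weights, so it is enough to prove that $\nm{\hat\theta_{s+1}-\theta_B}\Rightarrow0$ in the setting~\eqref{eq:setting}. Let $W_\tau=W\min(1,\tau g/f)\le C\tau$ and
\[
V=\frac1k\sum_iW_\tau(Y_i)\,(1,T(Y_i))\in\R\times\calH .
\]
Then $\E\nm{V-\E V}^2\le C\tau\,\E_f(1+\nm T^2)/k\le C\tau d^2/n\to0$. By~\eqref{eq:bessel} and Lemma~\ref{lem:gauss}(b),
\[
\nm{\E V-(1,\theta_B)}^2\le C\,p_f(\{f/g>\tau\})\le C\tau^{-\alpha}\to0 .
\]
This concludes the proof, since $\hat\theta_{s+1}$ is the second component of $V$ divided by the first.
\end{proof}

\subsection{A lower bound for arbitrary weights}

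Given points $Y_1,\dots,Y_n$ and a probability vector $w$, let $\theta_w=\sum_iw_iT(Y_i)$ and let $\Sigma_w$ be the covariance matrix of $\sum_iw_i\delta_{Y_i}$. The next result, applied given $\hat g_{t-1}$, proves Theorem~\ref{thm:rate}(b) and the second part of Theorem~\ref{thm:trunc}. Its proof interpolates the sample by a quadratic form, in the spirit of the ellipsoid fitting problem~\cite{BMMP,TW}.

\begin{prop}\label{prop:hull}
Let $Y_1,\dots,Y_n$ be i.i.d.\ $N(\mu,\Sigma)$ with $n\ll d^2$. Then $\min_w\nm{\theta_w}\Rightarrow\infty$, uniformly in $(\mu,\Sigma)$.
\end{prop}

\begin{proof}
\textit{Case 1: $\Sigma$ has $r\ge d/2$ eigenvalues in $[0,1/4]$.} Let $P$ be the projection onto the corresponding eigenvectors. By (F1), whp $\nm{P(Y_i-\mu)}^2\le r/2$ for all $i$. For every $w$ we then have $\tr(P\Sigma_w)\le r/2$, and so
\[
\sqrt r/2\le\nm{\Sigma_w-I}\le\sqrt2\,\nm{\theta_w}+\nm{\theta_w}^2 .
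\]

\textit{Case 2: otherwise.} There is a subspace orthogonal to $\mu$, of dimension $r\ge d/2-1$, on which $v^\top\Sigma v\ge\nm v^2/4$. Let the rows of $U$ be an orthonormal basis of it, and let $L=(U\Sigma U^\top)^{-1/2}U$. Then $\nm L_\op\le2$ and the $Z_i=LY_i$ are standard Gaussian in $\R^r$. Among symmetric $r\times r$ matrices, let $b_i$ be the projection of $Z_iZ_i^\top/\sqrt2$ onto $\mathcal V=\{I,LL^\top\}^\perp$. It is also the projection of $L(Y_iY_i^\top-I)L^\top/\sqrt2$, so
\begin{equation}\label{eq:b}
\Big\lVert\sum_iw_ib_i\Big\rVert\le4\nm{\theta_w}.
\end{equation}
For $v\in\mathcal V$, the variable $\ip v{b_i}$ has mean $0$ and variance $\nm v^2$.

Let $e_i$ be the component of $b_i$ orthogonal to $b_1,\dots,b_{i-1}$. We claim that whp $\nm{e_i}\ge r/6$ for all $i$. Let $\Pi_i$ be the projection onto the span of $I,LL^\top,b_1,\dots,b_{i-1}$, so that
\[
\sqrt2\,\nm{e_i}\ge\nm{Z_i}^2-1-\nm{\Pi_i(Z_iZ_i^\top-I)} .
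\]
Given $Z_1,\dots,Z_{i-1}$, the last norm has second moment at most $2(n+1)=o(r^2)$. It is a $4\sqrt r$-Lipschitz function of $Z_i$ on the ball of radius $2\sqrt r$, which $Z_i$ leaves with probability at most $2e^{-cr}$. Composing with the nearest-point map onto this ball and using (F2), we see that the norm exceeds $r/4$ with probability at most $Ce^{-cr}$. Also, $\nm{Z_i}^2-1\ge r/2$ with probability at least $1-2e^{-cr}$. A union bound proves the claim.

Set $v_0=0$ and
\[
v_i=v_{i-1}+\big(1-\ip{v_{i-1}}{b_i}\big)\frac{e_i}{\nm{e_i}^2}\quad\text{if }\nm{e_i}\ge r/6,\qquad v_i=v_{i-1}\quad\text{otherwise}.
\]
The vector $v_{i-1}$ is orthogonal to $e_i$ and independent of $b_i$. Hence $\E(1+\nm{v_i}^2)\le(1+36/r^2)\,\E(1+\nm{v_{i-1}}^2)$, and $\E\nm{v_n}^2\le e^{36n/r^2}-1\to0$. On the event of the claim, $\ip{v_n}{b_i}=1$ for all $i$. Thus $\nm{\sum_iw_ib_i}\ge1/\nm{v_n}$ for every $w$, and~\eqref{eq:b} concludes the proof.
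\end{proof}

\section{Proof of Theorem~\ref{thm:dicho}}\label{sec:dicho}

\subsection{Good steps}

Changing measure in~\eqref{eq:H} gives
\begin{equation}\label{eq:Hf}
H_s(\eta)=d\,\E_f\Big[\min\Big(\frac{d\ell_s}n,\frac n{d\ell_s}\Big);\,A_s^\eta\Big]\le\frac{d^{1+\alpha}}{n^\alpha}\,\E_f[\ell_s^\alpha;A_s^\eta]\qquad(0<\alpha\le1).
\end{equation}
Define $\hat H_s(\eta)$ as in~\eqref{eq:H}, with $(\hat g_s,\hat\ell_s)$ in place of $(g_s,\ell_s)$ and the same set $A_s^\eta$. Assume that $\hat g_s$ tracks $g_s$. The minimum in~\eqref{eq:Hf} is at most $1$, so Lemma~\ref{lem:gauss}(c) shows that for every $\varepsilon>0$, whp,
\begin{equation}\label{eq:HH}
\hat H_s(\eta)\le d^\varepsilon H_s(\eta)+1/d\quad\text{and}\quad H_s(\eta)\le d^\varepsilon\hat H_s(\eta)+1/d .
\end{equation}

If step $s$ is good, then $\hat H_s(\eta)\Rightarrow0$ for some $\eta>0$. This quantity is the conditional mean of $\sum_i\min(1,a_i)^2\xi_{A_s^\eta}(Y_i)$, and so $\sum_ia_i^2\xi_{A_s^\eta}(Y_i)\Rightarrow0$. Lemma~\ref{lem:level} and~\eqref{eq:ESSa} give $d^2/\ESS_s\Rightarrow0$. The first assertion of Theorem~\ref{thm:dicho} follows by induction from Theorem~\ref{thm:ESS}(b).

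\subsection{The spread of the spectrum}

For a positive definite $d\times d$ matrix $\Sigma$, define the scale-invariant quantity
\[
\Gamma(\Sigma)=\max_{1\le j\le d/2}\sqrt j\,\Big(1-\frac{\lambda_j(\Sigma)}{\sigma_j(\Sigma)}\Big).
\]
Since $\sqrt j(\sigma_j(\Sigma)-\lambda_j(\Sigma))\le2\nm{\Sigma-I}$, it is bounded on each $\calG_K$. We show that a bad step makes $\Gamma$ polynomially large, and that it then stays so.

In this subsection $n\le d^K$, the points $Y_1,\dots,Y_n$ are i.i.d.\ from a nondegenerate $g=N(\mu,\Sigma)$, and constants depend only on $K$. To a probability vector $w$ with $\Sigma_w$ invertible, associate
\[
h=\max(1,\lceil\Gamma(\Sigma_w)\rceil),\quad J=4h^2+1,\quad\nu=\lambda_{\lceil d/2\rceil}(\Sigma_w),\quad M=\sum_iw_i(Y_i-\mu)(Y_i-\mu)^\top .
\]
For $j\le d/2$ we have $\lambda_j(\Sigma_w)\le\nu\le\sigma_j(\Sigma_w)$ and $\lambda_j(\Sigma_w)\ge(1-h/\sqrt j)\sigma_j(\Sigma_w)$. For $j>d/2$ we have $\sigma_j(\Sigma_w)\le\nu\le\lambda_j(\Sigma_w)$. As $M-\Sigma_w$ is positive semidefinite of rank at most one, interlacing yields
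\begin{equation}\label{eq:flat}
\lambda_j(M)\ge\nu(1-h/\sqrt j)\ \text{ for all }j,\qquad\sigma_j(M)\le\nu(1+3h/\sqrt j)\ \text{ for }j\ge J .
\end{equation}
The largest eigenvalues of $M$ are not controlled by~\eqref{eq:flat}. The next lemma removes them by discarding the heaviest points. Its block decomposition is a standard device in compressed sensing~\cite{CRT}.

\begin{lemma}\label{lem:trim}
Let $\log d\le r\le d$ and let $Z_1,\dots,Z_n$ be i.i.d.\ standard Gaussian in $\R^r$. There is a constant $C_0$ such that the following holds with probability at least $1-1/d$.
\begin{enumerate}
\item[(a)] $|Z_i^\top Z_j-r\mathbf 1_{i=j}|\le C_0\sqrt{r\log d}$ for all $i,j$.
\item[(b)] Let $w$ be any probability vector and $J$ any integer with $1\le J\le\sqrt{r/\log d}/(2C_0)$. Let $\calJ$ index the $\min(J,n)$ largest weights, and set
\[
R=\sum_iw_iZ_iZ_i^\top,\qquad R_0=\sum_{i\notin\calJ}w_iZ_iZ_i^\top,\qquad\omega=\sum_{i\notin\calJ}w_i .
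\]
Then $\nm{R_0}_\op\le C(\sigma_J(R)+\omega)\log d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (F1) and a union bound. By (F2) and a union bound over at most $n^r$ sets, we may also assume that every sum of at most $r$ of the matrices $Z_iZ_i^\top$ has operator norm at most $Cr\log d$.

In (b) we may assume $n>J$. By (a) and Gershgorin's theorem, the Gram matrix of $(Z_i)_{i\in\calJ}$ has all its eigenvalues at least $r/2$. Hence $\sigma_J(R)\ge\frac r2\min_{i\in\calJ}w_i\ge\frac r2\max_{i\notin\calJ}w_i$. Split the indices outside $\calJ$ into blocks of size $r$, by decreasing weight. The largest weight in a block is at most the average weight in the previous block. So the block maxima sum to at most $(2\sigma_J(R)+\omega)/r$, which gives (b).
\end{proof}

\begin{prop}[The spread persists]\label{prop:persist}
For any nondegenerate $g=N(\mu,\Sigma)$, with probability at least $1-2/d$, every $w$ with $\Sigma_w$ invertible satisfies
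\[
\Gamma(\Sigma)\le C(1+\Gamma(\Sigma_w))^2\log d .
\]
\end{prop}

\begin{proof}
Let $r$ achieve the maximum in $\Gamma(\Sigma)$, and let $\lambda^-=\lambda_r(\Sigma)$, $\lambda^+=\sigma_r(\Sigma)$ and $\delta=h^2\log d/\sqrt r$. We must show that $1-\lambda^-/\lambda^+\le C\delta$. We may therefore assume that $\delta$ is below a small constant, and then $r$ and $J$ meet the requirements of Lemma~\ref{lem:trim}.

Let $Z_i^+$ and $Z_i^-$ be the coordinates of $\Sigma^{-1/2}(Y_i-\mu)$ along the top $r$ and the bottom $r$ eigenvectors of $\Sigma$. These two families do not depend on $w$. Apply Lemma~\ref{lem:trim} to both, with matrices $R^\pm$ and $R_0^\pm$. Part (a) gives
\begin{equation}\label{eq:traces}
|\tr R_0^\pm-\omega r|\le C\delta\,\omega r .
\end{equation}
By the min-max principle, $\sigma_j(R^+)\le\sigma_j(M)/\lambda^+$ and $\lambda_j(R^-)\ge\lambda_j(M)/\lambda^-$.

Since $R_0^+\preceq R^+$, part (b) and~\eqref{eq:flat} give
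\[
\tr R_0^+\le J\nm{R_0^+}_\op+\sum_{j=J}^r\sigma_j(R^+)\le CJ\Big(\frac\nu{\lambda^+}+\omega\Big)\log d+\frac\nu{\lambda^+}(r+6h\sqrt r).
\]
Since $R^--R_0^-$ has rank at most $J$, we have $\lambda_{j+J}(R_0^-)\ge\lambda_j(R^-)$, and so
\[
\tr R_0^-\ge\sum_{j=1}^{r-J}\lambda_j(R^-)\ge\frac\nu{\lambda^-}(r-J-2h\sqrt r).
\]
Both $J\log d$ and $h\sqrt r$ are $O(\delta r)$. Combined with~\eqref{eq:traces}, the last two displays yield
\[
(1-C\delta)\frac\nu{\lambda^-}\le\omega\le(1+C\delta)\frac\nu{\lambda^+}.
\]
As $\nu>0$, this proves that $1-\lambda^-/\lambda^+\le C\delta$.
\end{proof}

\begin{prop}[Large weights create spread]\label{prop:create}
Let $g\in\calG_K$, let $S\subset\R^d$ be a fixed measurable set, and let $k_S$ be the number of $Y_i$ in $S$. With probability at least $1-2/d$ the following holds for all $w$ and all $w_*>0$. If $\Sigma_w$ is invertible and $w_i\ge w_*$ whenever $Y_i\in S$, then
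\[
\min\big(k_S,\ \sqrt d,\ dw_*\sqrt{k_S}\big)\le C(1+\Gamma(\Sigma_w))^2\log^2d .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:trim} with $r=d$ and $Z_i=\Sigma^{-1/2}(Y_i-\mu)$. We may assume that $k_S\ge2J$ and $J\le\sqrt{d/\log d}/(2C_0)$, since otherwise the conclusion is immediate. We may also assume that $k_S\le d^2$, because $k_Sw_*\le1$ gives $dw_*\sqrt{k_S}\le d/\sqrt{k_S}$.

\textit{Step 1: $R_0$ is close to a multiple of $I$.} We have $\nu\le2\tr(M)/d\le C$. By~\eqref{eq:flat}, $M-\nu I$ is the sum of a matrix of rank at most $J$ and a matrix of norm at most $Ch\sqrt{\log d}$. The same is true of $R-\nu I$, because $R=\Sigma^{-1/2}M\Sigma^{-1/2}$ and $\nm{\Sigma^{-1}-I}\le C$. Hence
\[
R_0-\nu I=E+F,\qquad\nm E\le Ch\sqrt{\log d},\qquad\operatorname{rank}F\le2J .
\]
Moreover $\sigma_J(R)\le C\sigma_J(M)\le C$, so Lemma~\ref{lem:trim}(b) gives $\nm{R_0}_\op\le C\log d$. Thus $\nm F_\op\le Ch\log d$, and
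\begin{equation}\label{eq:R0}
\nm{R_0-\nu I}\le\nm E+\sqrt{2J}\,\nm F_\op\le Ch^2\log d .
\end{equation}

\textit{Step 2: a test matrix.} Let $U_i=Z_iZ_i^\top-\nm{Z_i}^2I/d$, which satisfies $d^2/2\le\nm{U_i}^2\le2d^2$ by Lemma~\ref{lem:trim}(a). Let $V=\sum_i\xi_S(Y_i)U_i$. The matrix $V-\xi_S(Y_i)U_i$ is traceless and independent of $Z_i$. By (F1), outside a further event of probability at most $1/d$,
\begin{equation}\label{eq:loo}
\big|\ip V{U_i}-\xi_S(Y_i)\nm{U_i}^2\big|\le C(\nm V+d)\log d\quad\text{for all }i .
\end{equation}
Summing over the points of $S$ gives $\nm V^2\le2k_Sd^2+Ck_S(\nm V+d)\log d$. Since $k_S\le d^2$, this implies $\nm V\le Cd\sqrt{k_S}\log d$.

At least $k_S/2$ points of $S$ have their index outside $\calJ$. As $V$ is traceless,~\eqref{eq:loo} gives
\[
\nm V\,\nm{R_0-\nu I}\ge\sum_{i\notin\calJ}w_i\ip V{U_i}\ge\tfrac14k_Sw_*d^2-C(\nm V+d)\log d .
\]
Inserting~\eqref{eq:R0} and the bound on $\nm V$, we obtain $dw_*\sqrt{k_S}\le Ch^2\log^2d$.
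\end{proof}

\subsection{Bad steps}

Assume that $\hat g_s$ tracks $g_s$ and that $H_s(-\eta)\ge d^\eta$. By~\eqref{eq:Hf} and Lemma~\ref{lem:gauss}(b), this forces $n\le d^K$ for some $K$. By~\eqref{eq:HH}, whp $\hat H_s(-\eta)\ge d^{\eta/2}$. Condition on such a $\hat g_s$, which we may take in $\calG_K$, and let $S_x=A_s^{-\eta}\cap\{d\hat\ell_s/n>x\}$. Splitting the integral at $n^{-1/2}$ gives
\[
\hat H_s(-\eta)=n\int_0^12x\,p_{\hat g_s}(S_x)\,\mathrm dx\le1+(\log n)\sup_{0<x\le1}nx^2p_{\hat g_s}(S_x).
\]
So there is $x\in(0,1]$, depending only on $\hat g_s$, such that $S=S_x$ satisfies $nx^2p_{\hat g_s}(S)\ge d^{\eta/3}$.

The count $k_S$ is binomial with mean at least $d^{\eta/3}$, so whp $k_S\ge x^2k_S\ge d^{\eta/3}/2$. Whp we also have $S\subset\hat A_s$ by Lemma~\ref{lem:level}, and $\sum_i\hat\ell_s(Y_i)\le n\log d$ by Markov's inequality. The CE weights of the points of $S$ are then at least $w_*=x/(d\log d)$, and $dw_*\sqrt{k_S}\ge d^{\eta/6}/(2\log d)$. By Proposition~\ref{prop:create}, whp either the algorithm aborts or $\Gamma(\hat\Sigma_{s+1})\ge d^c$.

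Now apply Proposition~\ref{prop:persist} at each later step, given the past. For every fixed $t>s$, whp either the algorithm has aborted or $\Gamma(\hat\Sigma_t)\ge d^{c/3^{t-s-1}}$. Since $\Gamma$ is bounded on each $\calG_K$, the density $\hat g_t$ breaks down. \qed

\section{Proof of Theorems~\ref{thm:formula} and~\ref{thm:finite}}\label{sec:formula}

\subsection{The general formula}

By Lemma~\ref{lem:gauss}(b) there is $b$ such that $p_f(\{\ell_s>d^b\})\le d^{-3}$ for all $s<t$. The set $\{1<\ell_s\le d^b\}$ is covered by $O(\log d)$ \emph{layers} $\{u<\ell_s\le2u\}$, with $u=1,2,4,\dots$

\medskip
\noindent\textit{Upper bound.} Let $n\ge d^\kappa$ with $\kappa>\beta_s(0+)$, and choose $\eta>0$ with $\kappa>\beta_s(\eta)\ge2$. We split the first expression in~\eqref{eq:Hf}. The sets $\{\ell_s\le1\}$ and $\{\ell_s>d^b\}$ contribute at most $d^2/n$ and $d^{-2}$. Let $S$ be the intersection of $A_s^\eta$ with a layer. If $p_f(S)<d^{-1-\eta}$, it contributes at most $d^{-\eta}$. Otherwise, since $u\le p_f(S)/p_{g_s}(S)$, it contributes at most $2d^2up_f(S)/n\le2N_s(\eta)/n$. Hence $H_s(\eta)\le d^{-c}$. As $H_s$ is nondecreasing, step $s$ is good. Theorem~\ref{thm:dicho} now gives $\kappa_t^*\le\max_{s<t}\beta_s(0+)$.

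\medskip
\noindent\textit{Lower bound.} Assume continuity and let $\beta=\max_{s<t}\beta_s(0)$. By Theorem~\ref{thm:rate}(b) we may assume $\beta>2$. Let $s$ be the first index with $\beta_s(0)=\beta$. Take any $\kappa<\beta$ that is larger than $2$ and than $\beta_0(0),\dots,\beta_{s-1}(0)$. Choose $\eta>0$ with $\beta_s(-\eta)>\kappa+2\eta$. Along a subsequence there is $S\subset A_s^{-\eta}$ with
\[
p_f(S)\ge d^{-1+\eta}\quad\text{and}\quad d^2p_f(S)^2/p_{g_s}(S)\ge d^{\kappa+2\eta}.
\]
Let $u_0=p_f(S)/(2p_{g_s}(S))\ge1$. The set $S\cap\{\ell_s\le u_0\}$ has $f$-mass at most $p_f(S)/2$. So some layer with $u\ge u_0/2$ meets $S$ in a set $S'$ of mass $\delta:=p_f(S')\ge p_f(S)/(C\log d)$. Take
\[
n=\lceil d^{2-\eta}u\delta\rceil\ge d^{\kappa+\eta}/(C\log d)\gg d^\kappa .
\]
Since $p_{g_s}(S')\ge\delta/(2u)$,
\[
H_s(-\eta)\ge\frac{n\delta}{2u}\min\Big(1,\frac{du}n\Big)^2=\frac12\min\Big(\frac{n\delta}u,\frac{d^2u\delta}n\Big)\ge\frac{d^\eta}{C\log^2d}.
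\]
Along the subsequence, step $s$ is therefore bad, while the earlier steps are good by the first part of the proof. By Theorem~\ref{thm:dicho}, $\hat g_t$ is not efficient, whatever the value of $n$ off the subsequence. Thus $\kappa_t^*\ge\kappa$, and letting $\kappa\uparrow\beta$ proves Theorem~\ref{thm:formula}. \qed

\begin{rk}\label{rk:ex}
The formula can fail without continuity. Let $\rho=0.1$ and let $S=\{x(1)>z\}$, with $z$ such that $p_f(S)=1/d$. Set $\varphi(x)=x(1)$ on $S$ and $\varphi(x)=-|x(1)|$ elsewhere. Under $g_1$, the first coordinate has vanishing mean and a variance tending to some $\lambda\in(0,1/2)$. So $p_{g_1}(S)=d^{-1/\lambda+o(1)}$ and $\beta_1(0)\ge1/\lambda>2$.

Now let $n\gg d^2$, so that $\hat g_1$ tracks $g_1$. At step $1$, the sum $\sum_ia_i\xi_S(Y_i)$ has conditional mean $dp_f(S)=1$. Since $\ell_1$ is bounded on $A_1^\eta\setminus S$, the sum of the $a_i^2$ over that set has conditional mean at most $C(d^2/n)\,\E_{g_1}(g_1/\hat g_1)\Rightarrow0$. By~\eqref{eq:ESSa}, $d^2/\ESS_1$ is tight. Hence $\kappa_2^*=2<\beta_1(0)$.
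\end{rk}

\subsection{Fixed effective dimension}

In the setting of Theorem~\ref{thm:finite}, $g_s$ is the product of a fixed Gaussian density on $\R^r$ and of the standard one on $\R^{d-r}$. Let $P$ be the projection onto the first $r$ coordinates, and let $\gamma_s=\max(2,\max_{v\in\calC}v^\top\bar\Sigma_s^{-1}v)$. Fix $0<\eta<\min(\rho,1-\rho)$.

\medskip
\noindent\textit{Step $s$ is good if $n\ge d^\kappa$ with $\kappa>\gamma_s$.} Pick $\gamma_s<\gamma'<\gamma<\kappa$ and let $\alpha=1/(\gamma-1)$. By (i), $\log\ell_s(x)\le(\gamma'-1)\nm{Px}^2/2+C$ on $A_s^\eta$. Since $\alpha(\gamma'-1)<1$, we get $\E_f[\ell_s^\alpha;A_s^\eta]\le C$. Then~\eqref{eq:Hf} gives $H_s(\eta)\le C(d^\gamma/n)^\alpha\le d^{-c}$.

\medskip
\noindent\textit{Step $s$ is bad if $n=d^{\kappa+o(1)}$ with $2\le\kappa<\gamma_s$.} By (ii) there are a unit vector $v$ with $\gamma:=v^\top\bar\Sigma_s^{-1}v>\kappa$ and a ball $O$ such that, for every $y>0$,
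\[
S=\big(O+\sqrt{2y\log d}\;v\big)\times\R^{d-r}\subset A_s^{-\eta}.
\]
We have $p_{g_s}(S)=d^{-\gamma y+o(1)}$, and $\ell_s=d^{(\gamma-1)y+o(1)}$ uniformly on $S$. For $y$ slightly below $\kappa/\gamma$, both $\kappa-\gamma y$ and $1+(\gamma-1)y-\kappa$ are positive. So there is $c_1>0$ such that
\begin{equation}\label{eq:far}
np_{g_s}(S)\ge d^{c_1}\qquad\text{and}\qquad d\ell_s/n\ge d^{c_1}\text{ on }S .
\end{equation}
In particular $H_s(-\eta)\ge d^{c_1}$.

\medskip
Combine these two facts with Theorem~\ref{thm:dicho}, and with Theorem~\ref{thm:rate}(b) when $\kappa<2$. The densities $\hat g_1,\dots,\hat g_t$ are efficient if $n\ge d^\kappa$ with $\kappa>\max_{s<t}\gamma_s$. The density $\hat g_t$ breaks down if $n=d^{\kappa+o(1)}$, where $\kappa<\max_{s<t}\gamma_s$ is none of the numbers $\max_{s<j}\gamma_s$, $1\le j<t$. Hence $\kappa_t^*=\max_{s<t}\gamma_s$, and only the following case remains.

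\medskip
\noindent\textit{The excluded exponents.} Let $n=d^{\kappa+o(1)}$ with $2\le\kappa<\kappa^*_t$, and suppose that $\hat g_1,\dots,\hat g_t$ are all efficient. They are then stable, and $d^2/\ESS_s$ is tight for $s<t$. We first show by induction that
\begin{equation}\label{eq:weak}
\nm{\hat\mu_s-\mu_s}+\nm{(\hat\Sigma_s-\Sigma_s)P}\Rightarrow0,\qquad s\le t .
\end{equation}
If this holds for some $s<t$, then the $\R^r$-marginal of $\hat g_s$ converges in total variation to that of $g_s$, so Lemma~\ref{lem:level} applies. Let $\Pi$ be the projection of $\calH$ that keeps the vector, and the first $r$ rows and columns of the matrix. In the setting~\eqref{eq:setting}, whp $\nm{PY_i}^2\le C\log d$ for all $i$. Then $\nm{\Pi T(Y_i)}^2\le Cd\log d$ whenever $Y_i\in G$. Since $Q$ is tight by~\eqref{eq:reduce},
\[
\sum_i\nm{\Pi\zeta_i}^2\le CQ\log d/d\Rightarrow0 .
\]
By~\eqref{eq:U},~\eqref{eq:reduce} and Lemma~\ref{lem:level}, $\nm{\Pi(\hat\theta_{s+1}-\theta_{A_s})}\Rightarrow0$. This is~\eqref{eq:weak} for $s+1$.

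Take now $s<t$ with $\gamma_s>\kappa$, and $S$ as in~\eqref{eq:far}. Write
\[
\Lambda(x):=\log\frac{\hat g_s(x)}{g_s(x)}=-\tfrac12x^\top\Delta x+e^\top x+\text{const},
\]
where $\Delta=\hat\Sigma_s^{-1}(\Sigma_s-\hat\Sigma_s)\Sigma_s^{-1}$ is symmetric and $e=\hat\Sigma_s^{-1}(\hat\mu_s-\mu_s)+\Delta\mu_s$. Since $P$ commutes with $\Sigma_s$ and $P\mu_s=\mu_s$, stability and~\eqref{eq:weak} give $\nm{\Delta P}+\nm e\Rightarrow0$.

Let $X\sim g_s|_S$ and $X'\sim g_s$ be independent of $\hat g_s$ and share their last $d-r$ coordinates. Then $X-X'$ lies in the range of $P$ and has norm $O_\P(\sqrt{\log d})$. Also, $\nm{P\Delta(X+X')}=\nm{\Delta P}\,O_\P(\sqrt{\log d})$. Hence
\[
\Lambda(X)-\Lambda(X')=(X-X')^\top\big(e-\tfrac12\Delta(X+X')\big)=o_\P(\log d).
\]
By Lemma~\ref{lem:gauss}(b), $|\log(\hat g_s/f)|$ and $|\log(g_s/f)|$ are tight under $f$, and hence under $g_s$ by~\eqref{eq:contig}. So $|\Lambda(X')|$ is tight and $\Lambda(X)=o_\P(\log d)$.

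It follows that whp the set $S'=S\cap\{|\Lambda|\le\frac12c_1\log d\}$ carries at least half of the $g_s$-mass of $S$. By~\eqref{eq:far}, we then have $np_{\hat g_s}(S')\ge d^{c_1/2}/2$, and $d\hat\ell_s/n\ge d^{c_1/2}$ on $S'$. Moreover $S'\subset\hat A_s$ whp. Thus whp some point of $\hat A_s$ has $a_i\ge d^{c_1/2}$. By~\eqref{eq:ESSa}, this contradicts the tightness of $d^2/\ESS_s$, and Theorem~\ref{thm:finite} is proved. \qed

\end{document}
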